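\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\csts}{\mathrm{C}^*_s}
\newcommand{\UC}{\mathrm{UC}^*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity for Roe algebras by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

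\begin{abstract}
We give a short, self-contained proof that uniformly locally finite metric spaces with $*$-isomorphic Roe algebras are coarsely equivalent. Braga, Chung and Li proved this under a condition implied by the coarse Baum-Connes conjecture with coefficients, and Mart\'inez and Vigolo proved it in general. The general proof rests on a uniformization theorem obtained by Baire category. We show that no uniformization theorem is needed: two averages over random signs and the dominated convergence theorem suffice. The same argument covers the stable Roe algebra and the uniform algebra.
\end{abstract}

\maketitle

\section{Introduction}

The operators of finite propagation over a metric space $X$ give rise to several $\cst$-algebras. Scalar matrix entries lead to the uniform Roe algebra $\cstu(X)$, and compact entries lead to the Roe algebra $\cst(X)$. The latter contains the stable Roe algebra $\csts(X)$ and the uniform algebra $\UC(X)$ (see Section \ref{SecPrelim} for definitions). A basic question is whether these algebras remember the space.

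\begin{problem}[Rigidity Problem]\label{Prob}
Suppose that two uniformly locally finite metric spaces have $*$-isomorphic Roe algebras, or $*$-isomorphic uniform Roe algebras. Must they be coarsely equivalent?
\end{problem}

J. \v{S}pakula and R. Willett answered this positively for spaces with property A (\cite[Theorem 4.1]{SW}). B. M. Braga, Y. C. Chung and K. Li only required that, for one of the two spaces, all ghost projections in the Roe algebras of its sparse subspaces be compact (\cite[Theorem 1.3]{BCL}). They also derived this condition from the coarse Baum-Connes conjecture with coefficients. It is now known that no condition is needed. This is due to F. Baudier, B. M. Braga, I. Farah, A. Khukhro, A. Vignati and R. Willett for uniform and stable Roe algebras (\cite[Theorems 1.2 and 1.4]{BBFKVW}), and to D. Mart\'inez and F. Vigolo for Roe algebras (\cite[Theorem A]{MV}; see also \cite{MVmem}). For uniform Roe algebras, the coarse equivalence can even be taken to be bijective (\cite{Vig,Zha}).

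The purpose of this paper is to give a simpler proof of the main theorem of \cite{BCL}. We obtain all of its equivalences, and we do not use its hypothesis on ghost projections. Rigid $*$-isomorphisms are recalled in Definition \ref{DefRigid}.

\begin{theorem}\label{ThmMain}
For uniformly locally finite metric spaces $X$ and $Y$, the following statements are equivalent.
\begin{enumerate}
\item\label{M1} $X$ and $Y$ are coarsely equivalent.
\item\label{M2} $\csts(X)$ and $\csts(Y)$ are rigidly $*$-isomorphic.
\item\label{M3} $\UC(X)$ and $\UC(Y)$ are rigidly $*$-isomorphic.
\item\label{M4} $\cst(X)$ and $\cst(Y)$ are rigidly $*$-isomorphic.
\item\label{M5} $\cstu(X)$ and $\cstu(Y)$ are Morita equivalent.
\item\label{M6} $\csts(X)$ and $\csts(Y)$ are $*$-isomorphic.
\item\label{M7} $\UC(X)$ and $\UC(Y)$ are $*$-isomorphic.
\item\label{M8} $\cst(X)$ and $\cst(Y)$ are $*$-isomorphic.
\end{enumerate}
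\end{theorem}

In the terminology of \cite{BCL}, $X$ is \emph{Roe rigid} if every uniformly locally finite $Y$ with $\cst(Y)\cong\cst(X)$ is coarsely equivalent to $X$. It is \emph{uniform Roe rigid} if the same holds for $\cstu$. The next corollary contains \cite[Theorems 1.5 and 1.6]{BCL}.

\begin{corollary}\label{CorMain}
Every uniformly locally finite metric space is Roe rigid and uniform Roe rigid. In particular, this holds for those satisfying the coarse Baum-Connes conjecture with coefficients.
\end{corollary}

The simplest earlier proof for Roe algebras that we know of is the one in \cite{MV}, and it is also the closest to ours. There, the isomorphism is first implemented by a unitary $U$. Next comes the \emph{uniformization theorem}: given $r$ and $\varepsilon$, there is a single $R$ such that, for all contractions $a$ of propagation at most $r$, the operator $UaU^*$ is within $\varepsilon$ of an operator of propagation at most $R$. This is imported from \cite[Theorems 3.4 and 3.5]{BV}, which builds on the Baire category argument of \cite[Lemma 4.9]{BF}. It is used twice. Together with an average over signs (\cite[Proposition 3.2]{MV}), it shows that $U$ has enough blocks of large norm. It then shows that the positions of these blocks define a coarse equivalence.

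Our contribution is to remove the uniformization theorem from both steps. Each step can be arranged to involve only an \emph{average} over a family of operators indexed by signs. Each operator in the family is approximable by operators of finite propagation, at a rate of its own, simply because it belongs to a Roe algebra. By dominated convergence, this is enough to pass to the limit in the average. The two steps (Lemmas \ref{LemTotal} and \ref{LemCoarse}) remain about as long as their counterparts in \cite{MV}, but they now start from the definitions. They also treat $\cst$, $\UC$ and $\csts$ at the same time.

The other ideas are borrowed. Implementing the isomorphism by a unitary, reading the coarse equivalence off its large coefficients, and testing it on sums of rank one operators all go back to \cite{SW}. The average in Lemma \ref{LemTotal} is adapted from \cite[Proposition 3.2]{MV}, and the relations $E_k$ below are a variant of the approximating relations of \cite{MVmem}. For uniform Roe algebras, T. Zhang has already avoided Baire category by means of a random diagonal unitary, even over nonmetrizable coarse spaces (\cite[Sections 4--6]{Zha}). That proof uses a paving lemma and a fourth moment estimate which relies on the entries being scalars. We need neither.

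Section \ref{SecPrelim} collects definitions and elementary facts. Section \ref{SecRigidity} constructs a coarse equivalence from an isomorphism. Section \ref{SecEquiv} gives the well-known converse and proves Theorem \ref{ThmMain} and Corollary \ref{CorMain}. Beyond textbook material, the only result quoted without proof is the Brown-Green-Rieffel theorem, which is needed for item \eqref{M5} alone.

\section{Preliminaries}\label{SecPrelim}

Fix a Hilbert space $H$ with an orthonormal basis $(u_n)_{n\in\N}$, where $\N=\{1,2,\dots\}$, and let $\pi_k$ be the projection onto the span of $u_1,\dots,u_k$. Inner products are linear in the first variable. For a set $X$, the algebra $\ell_\infty(X)$ acts on $\ell_2(X,H)=\ell_2(X)\otimes H$ by multiplication. The indicator function of $S\subset X$ gives a projection $\chi_S$, and we write $\chi_x=\chi_{\{x\}}$. The \emph{entries} of an operator $a\in\cB(\ell_2(X,H))$ are the operators $\chi_{x'}a\chi_x$, regarded as elements of $\cB(H)$.

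\subsection{Roe algebras}
Let $(X,d)$ be a nonempty metric space, and let $N_r(x)$ be the closed ball of radius $r$ about $x$. The space is \emph{uniformly locally finite} (\emph{u.l.f.}) if $\sup_x|N_r(x)|<\infty$ for every $r$. Such a space is countable. The \emph{propagation} of $a\in \cB(\ell_2(X,H))$ is $\sup\{d(x,x')\mid\chi_{x'}a\chi_x\neq0\}$.

\begin{definition}\label{DefAlg}
Let $X$ be a u.l.f. metric space. The algebras $\cst(X)$, $\UC(X)$ and $\csts(X)$ are the norm closures of the sets of bounded finite propagation operators on $\ell_2(X,H)$ whose entries, respectively,
\begin{enumerate}
\item are compact,
\item have uniformly bounded rank,
\item all lie in $\cB(H_0)$ for some finite dimensional subspace $H_0\subset H$.
\end{enumerate}
We call these three the \emph{Roe-type algebras} of $X$. The algebra $\cstu(X)$ is the norm closure of the bounded finite propagation operators on $\ell_2(X)$.
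\end{definition}

We have $\cK(\ell_2(X,H))\subset\csts(X)\subset\UC(X)\subset\cst(X)$ and $\csts(X)=\cstu(X)\otimes\cK(H)$. In order to treat the three cases together, we attach to a Roe-type algebra $A$ the projections
\[
p_k=\begin{cases}1\otimes\pi_k&\text{if }A=\csts(X),\\ 1&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad q_{x,k}=p_k\chi_{N_k(x)},
\]
where $k\in\N$ and $x\in X$. Both increase with $k$.

\begin{lemma}\label{LemBasic}
Let $A$ be a Roe-type algebra of a u.l.f. metric space $X$, and let $a\in A$.
\begin{enumerate}
\item\label{B1} $sa\in A$ for all $s\in\ell_\infty(X)$, and $\chi_Fa$ is compact for all finite $F\subset X$.
\item\label{B2} $\|\chi_{S_n'}a\chi_{S_n}\|\to0$ whenever $d(S_n,S_n')\to\infty$.
\item\label{B3} $\|(1-p_k)a\|\to0$, and $\|(1-q_{x_k,k})a\chi_{x_k}\|\to0$ for every sequence $(x_k)_k$ in $X$.
\item\label{B4} Fix $k$ and sequences $(x_n)_n$, $(x_n')_n$ with $\sup_nd(x_n,x_n')<\infty$. Suppose that the balls $N_k(x_n)$ are pairwise disjoint, and so are the balls $N_k(x'_n)$. If $v_n$ and $v'_n$ are unit vectors in the ranges of $q_{x_n,k}$ and $q_{x_n',k}$, then the partial isometry $t=\sum_n\langle\,\cdot\,,v_n\rangle v_n'$ belongs to $A$.
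\end{enumerate}
\end{lemma}

\begin{proof}
Items \eqref{B1}, \eqref{B2} and the first half of \eqref{B3} are immediate for the finite propagation operators in Definition \ref{DefAlg}, and they pass to norm limits. The second half of \eqref{B3} follows, since $1-q_{x,k}=(1-p_k)+p_k\chi_{X\setminus N_k(x)}$. In \eqref{B4}, both sequences of vectors are orthonormal, so the sum converges strongly. The operator $t$ has finite propagation, its entries have rank at most one, and $t=p_ktp_k$.
\end{proof}

The next lemma is standard (cf. \cite[Lemma 3.1]{SW}).

\begin{lemma}\label{LemSpatial}
Let $A$ and $B$ be Roe-type algebras of u.l.f. metric spaces $X$ and $Y$. Every $*$-isomorphism $\Phi\colon A\to B$ has the form $\Phi(a)=UaU^*$ for a unitary $U\colon\ell_2(X,H)\to\ell_2(Y,H)$.
\end{lemma}

\begin{proof}
Multiplying a nonzero operator on both sides by rank one operators produces every rank one operator. Hence the compact operators form the smallest nonzero closed ideal of $A$, and likewise of $B$. So $\Phi$ restricts to a $*$-isomorphism between the algebras of compact operators, and such a map is implemented by a unitary $U$. For $a\in A$ and compact $c$, we get $\Phi(a)Uc=\Phi(ac)U=Uac$. Thus $\Phi(a)U=Ua$.
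\end{proof}

The following notion from \cite{BCL} will not appear again until Section \ref{SecEquiv}. For $x\in X$ and $u\in H$, let $e_{x,u}=\langle\,\cdot\,,\delta_x\otimes u\rangle\,\delta_x\otimes u$.

\begin{definition}\label{DefRigid}
A $*$-isomorphism $\Phi$ between Roe-type algebras of $X$ and $Y$ is \emph{rigid} if
\[
\sup_{\|u\|\leq1}\ \inf_{x\in X}\ \sup_{y\in Y,\ \|v\|\leq1}\|\Phi(e_{x,u})(\delta_y\otimes v)\|>0
\]
and $\Phi^{-1}$ satisfies the analogous condition.
\end{definition}

\subsection{Coarse geometry}
A map $f\colon(X,d)\to(Y,\partial)$ is \emph{coarse} if for every $r$ there is $R$ such that $d(x,x')\leq r$ implies $\partial(f(x),f(x'))\leq R$. Two maps $f,f'\colon X\to Y$ are \emph{close} if $\sup_x\partial(f(x),f'(x))<\infty$. A coarse map $f$ is a \emph{coarse equivalence} if there is a coarse map $g\colon Y\to X$ such that $g\circ f$ and $f\circ g$ are close to the identity maps.

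\subsection{Random signs}
For a countable set $I$, let $\E$ denote the integral over $s\in\{-1,1\}^I$ with respect to the uniform product probability measure. Let $(\zeta_i)_{i\in I}$ be pairwise orthogonal vectors in a Hilbert space with $\sum_i\|\zeta_i\|^2<\infty$, and let $T$ be a bounded operator from that space to another Hilbert space. Then
\begin{equation}\label{EqSigns}
\E\Big\|T\sum_{i\in I}s_i\zeta_i\Big\|^2=\sum_{i\in I}\|T\zeta_i\|^2.
\end{equation}
For finite $I$, expand the square and use that $\E(s_is_j)=0$ for $i\neq j$. In general, the series converges uniformly in $s$, so the integrand is continuous and the identity passes to the limit.

\section{Rigidity of isomorphisms}\label{SecRigidity}

In this section, we prove the following.

\begin{theorem}\label{ThmRigidity}
Let $A$ and $B$ be Roe-type algebras of u.l.f. metric spaces $(X,d)$ and $(Y,\partial)$, respectively. If there is a $*$-isomorphism $\Phi\colon A\to B$, then $X$ and $Y$ are coarsely equivalent.
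\end{theorem}

Fix such a $\Phi$, and let $U$ be given by Lemma \ref{LemSpatial}. For $k\in\N$, define
\[
E_k=\big\{(x,y)\in X\times Y\ \big|\ \|q_{y,k}Uq_{x,k}\|>1/2\big\},
\]
where $q_{x,k}$ is attached to $A$ and $q_{y,k}$ to $B$. These relations increase with $k$, and replacing $\Phi$ by $\Phi^{-1}$ transposes them. Our first lemma says that they are eventually defined on all of $X$.

\begin{lemma}\label{LemTotal}
There is $k\in\N$ such that for every $x\in X$ there is $y\in Y$ with $(x,y)\in E_k$.
\end{lemma}

\begin{proof}
Otherwise, for each $k$ there is $x_k\in X$ such that $\|q_{x_k,k}U^*q_{y,k}\|\leq1/2$ for all $y\in Y$. With $p_k$ denoting the projections attached to $B$, put
\[
\xi_k=U(\delta_{x_k}\otimes u_1)\qquad\text{and}\qquad T_k=q_{x_k,k}U^*p_k.
\]
Since $p_k\chi_y=q_{y,k}\chi_y$, we have $\|T_k\chi_y\|\leq1/2$ for all $y$. Regard each $s\in\{-1,1\}^Y$ as a unitary in $\ell_\infty(Y)$. By \eqref{EqSigns},
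\begin{equation}\label{EqQuarter}
\E\|T_ks\xi_k\|^2=\sum_{y\in Y}\|T_k\chi_y\xi_k\|^2\leq\frac14\sum_{y\in Y}\|\chi_y\xi_k\|^2=\frac14.
\end{equation}

Now fix $s$. As $1\otimes\pi_1\in A$, Lemma \ref{LemBasic}\eqref{B1} gives
\[
b=s\,\Phi(1\otimes\pi_1)\in B\qquad\text{and}\qquad a=\Phi^{-1}(b)\in A.
\]
These operators do not depend on $k$, and they satisfy $s\xi_k=b\xi_k$ and $U^*s\xi_k=a(\delta_{x_k}\otimes u_1)$. Writing $U^*-T_k=(1-q_{x_k,k})U^*+q_{x_k,k}U^*(1-p_k)$, we obtain
\[
\|U^*s\xi_k-T_ks\xi_k\|\leq\|(1-q_{x_k,k})a\chi_{x_k}\|+\|(1-p_k)b\|,
\]
which tends to $0$ by Lemma \ref{LemBasic}\eqref{B3}. Since $U^*s\xi_k$ is a unit vector, $\|T_ks\xi_k\|\to1$.

This holds for every $s$, and $\|T_ks\xi_k\|\leq 1$. By dominated convergence, $\E\|T_ks\xi_k\|^2\to1$, which contradicts \eqref{EqQuarter}.
\end{proof}

The second lemma says that each $E_k$ behaves like a coarse map.

\begin{lemma}\label{LemCoarse}
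For all $k\in\N$ and $r\geq0$ there is $R\geq0$ such that, if $(x,y),(x',y')\in E_k$ and $d(x,x')\leq r$, then $\partial(y,y')\leq R$.
\end{lemma}

\begin{proof}
If $(x,y)\in E_k$, there are unit vectors $v$ and $w$ in the ranges of $q_{x,k}$ and $q_{y,k}$ with $|\langle Uv,w\rangle|>1/2$. We call $(v,w)$ a \emph{witness} for $(x,y)$.

\begin{claim}\label{ClaimFinite}
For each $x\in X$, only finitely many $y\in Y$ satisfy $(x,y)\in E_k$.
\end{claim}

\begin{proof}
If not, since balls are finite, there are pairs $(x,y_n)\in E_k$, $n\in\N$, for which the balls $N_k(y_n)$ are pairwise disjoint. Choose witnesses $(v_n,w_n)$. By Lemma \ref{LemBasic}\eqref{B4}, the projection $b=\sum_n\langle\,\cdot\,,w_n\rangle w_n$ is in $B$. So $\chi_{N_k(x)}U^*b=\chi_{N_k(x)}\Phi^{-1}(b)U^*$ is compact, by Lemma \ref{LemBasic}\eqref{B1}. But this operator sends the orthonormal vectors $w_n$ to vectors of norm greater than $1/2$, a contradiction.
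\end{proof}

Suppose that the lemma fails for $k$ and $r$. Then there are $(x_n,y_n)$ and $(x_n',y_n')$ in $E_k$ with $d(x_n,x_n')\leq r$ and $\partial(y_n,y_n')\to\infty$. The sequence $(x_n)_n$ is unbounded: otherwise the points $x_n,x_n'$ would range over a finite set, and by Claim \ref{ClaimFinite} so would the points $y_n,y_n'$. Passing to a subsequence, we may assume that $d(x_n,x_m)>2k+2r$ for $n\neq m$. Then the balls $N_k(x_n)$ are pairwise disjoint, and so are the balls $N_k(x_n')$.

Choose witnesses $(v_n,w_n)$ for $(x_n,y_n)$ and $(v_n',w_n')$ for $(x_n',y_n')$. By Lemma \ref{LemBasic}\eqref{B4}, for every $s\in\{-1,1\}^\N$ the partial isometry $a_s=\sum_ms_m\langle\,\cdot\,,v_m\rangle v_m'$ belongs to $A$. Consider the functions
\[
h_n(s)=\langle\Phi(a_s)w_n,w_n'\rangle=\sum_ms_m\langle w_n,Uv_m\rangle\langle Uv_m',w_n'\rangle,
\]
which are bounded by $1$. The distance between the supports of $w_n$ and $w_n'$ tends to infinity. Hence Lemma \ref{LemBasic}\eqref{B2}, applied to $\Phi(a_s)\in B$, shows that $h_n(s)\to0$ for every $s$. By dominated convergence, $\E|h_n|^2\to0$. On the other hand, \eqref{EqSigns} with $\zeta_m=\langle w_n,Uv_m\rangle v_m'$ and $T=\langle U(\cdot),w_n'\rangle$ gives
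\[
\E|h_n|^2=\sum_m|\langle w_n,Uv_m\rangle|^2\,|\langle Uv_m',w_n'\rangle|^2,
\]
and the term $m=n$ alone exceeds $1/16$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRigidity}]
Apply Lemma \ref{LemTotal} to $\Phi$ and to $\Phi^{-1}$, and let $k$ be the larger of the two integers obtained. There are then maps $f\colon X\to Y$ and $g\colon Y\to X$ such that $(x,f(x))\in E_k$ and $(g(y),y)\in E_k$ for all $x$ and $y$. By Lemma \ref{LemCoarse}, $f$ is coarse. Both $(g(y),y)$ and $(g(y),f(g(y)))$ lie in $E_k$, so the same lemma with $r=0$ shows that $f\circ g$ is close to $\mathrm{Id}_Y$. Symmetrically, Lemma \ref{LemCoarse} for $\Phi^{-1}$ shows that $g$ is coarse and that $g\circ f$ is close to $\mathrm{Id}_X$.
\end{proof}

\section{Coarse equivalences and Roe rigidity}\label{SecEquiv}

It remains to pass from coarse equivalences to isomorphisms. The construction is essentially due to J. Brodzki, G. Niblo and N. Wright (\cite[Theorem 4]{BNW}). We include it to check that it applies to all three algebras and that the resulting isomorphisms are rigid.

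\begin{proposition}\label{PropConverse}
If $X$ and $Y$ are coarsely equivalent u.l.f. metric spaces, then each Roe-type algebra of $X$ is rigidly $*$-isomorphic to the corresponding algebra of $Y$.
\end{proposition}

\begin{proof}
Let $f\colon X\to Y$ be a coarse equivalence, and assume first that it is surjective. Its fibers have uniformly bounded diameter, so their cardinalities are bounded by some $M\in\N$. Write $f^{-1}(y)=\{x_{y,1},\dots,x_{y,m_y}\}$ with $m_y=|f^{-1}(y)|$, and set
\[
U_f(\delta_{x_{y,j}}\otimes u_n)=\delta_y\otimes u_{(n-1)m_y+j}.
\]
This is a bijection between the standard bases of $\ell_2(X,H)$ and $\ell_2(Y,H)$, so it defines a unitary, and $U_f^*\chi_yU_f=\chi_{f^{-1}(y)}$. Thus the entries of $U_faU_f^*$ are unitarily identified with the blocks $\chi_{f^{-1}(y')}a\chi_{f^{-1}(y)}$, each of which consists of at most $M^2$ entries of $a$. So $a$ has compact entries, or entries of uniformly bounded rank, exactly when $U_faU_f^*$ does. The same holds for finite propagation, because $f$ is a coarse equivalence. Hence conjugation by $U_f$ maps $\cst(X)$ onto $\cst(Y)$ and $\UC(X)$ onto $\UC(Y)$.

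By Lemma \ref{LemBasic}\eqref{B3}, a stable Roe algebra is the closure of the finite propagation operators $a$ such that $a=(1\otimes\pi_k)a(1\otimes\pi_k)$ for some $k$. Since
\[
1\otimes\pi_k\leq U_f(1\otimes\pi_k)U_f^*\leq1\otimes\pi_{Mk},
\]
conjugation by $U_f$ also maps $\csts(X)$ onto $\csts(Y)$.

For general $f$, let $Z=f(X)$. The points of $Y$ are at uniformly bounded distance from $Z$, so there is a retraction $\rho\colon Y\to Z$ close to $\mathrm{Id}_Y$. Both $f\colon X\to Z$ and $\rho$ are surjective coarse equivalences. Therefore $W=U_\rho^*U_f$ implements a $*$-isomorphism $\Phi$ from each Roe-type algebra of $X$ onto the corresponding algebra of $Y$. Moreover, $W$ maps the standard basis onto the standard basis. So for each $x$ there are $y$ and $n$ with $W(\delta_x\otimes u_1)=\delta_y\otimes u_n$, and then $\|\Phi(e_{x,u_1})(\delta_y\otimes u_n)\|=1$. The same applies to $W^*$, so $\Phi$ is rigid.
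\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Proposition \ref{PropConverse}, \eqref{M1} implies \eqref{M2}, \eqref{M3} and \eqref{M4}. These trivially imply \eqref{M6}, \eqref{M7} and \eqref{M8}, respectively, each of which implies \eqref{M1} by Theorem \ref{ThmRigidity}. Finally, by the Brown-Green-Rieffel theorem (\cite[Theorem 1.2]{BGR}), unital $\cst$-algebras $C$ and $D$ are Morita equivalent exactly when $C\otimes\cK(H)\cong D\otimes\cK(H)$. Taking $C=\cstu(X)$ and $D=\cstu(Y)$ gives the equivalence of \eqref{M5} and \eqref{M6}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorMain}]
Roe rigidity is the implication \eqref{M8}$\Rightarrow$\eqref{M1} of Theorem \ref{ThmMain}. For uniform Roe rigidity, tensor a $*$-isomorphism $\cstu(X)\to\cstu(Y)$ with the identity of $\cK(H)$ and apply \eqref{M6}$\Rightarrow$\eqref{M1}.
\end{proof}

\begin{remark}
Section \ref{SecRigidity} uses that balls are finite, but never that their cardinalities are uniformly bounded. The same is true of Lemmas \ref{LemBasic} and \ref{LemSpatial} for the algebras $\cst(X)$. So the proof shows, without change, that two metric spaces with finite balls and $*$-isomorphic Roe algebras are coarsely equivalent. This case is not covered by \cite{MV}; it was obtained in the memoir \cite[Theorem A]{MVmem} through a more general uniformization theorem.
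\end{remark}

\end{document}
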